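\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{{\rm i}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\FGUE}{F_{\rm GUE}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Tracy-Widom fluctuations for the log-gamma polymer\\ from triangular random matrices}
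\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krishnan and Quastel proved that the free energy of the log-gamma polymer has GUE Tracy-Widom fluctuations at every fixed temperature and in intermediate disorder. We give a short proof that assumes no exact formula for the polymer. It rests on the observation that forward substitution in a block triangular Gaussian system becomes the polymer recursion when the blocks are large. Together with the Gelfand-Naimark integral, this gives a Fredholm determinant for the Laplace transform of the partition function. Its limit is found by dominated convergence on one vertical line, uniformly in the temperature. The extension to weights that match moments with the log-gamma weights follows as in the original paper.
\end{abstract}

\tableofcontents

\section{Introduction}

The GUE Tracy-Widom law \cite{TW} entered the study of random paths with the work of Baik, Deift and Johansson \cite{BDJ} and Johansson \cite{Joh} on last-passage percolation. The same law is expected for the free energy of a directed polymer in $1+1$ dimensions. This should hold at any fixed inverse temperature $\beta$, and also in the intermediate disorder range $1\gg\beta\gg N^{-1/4}$, where $N$ measures the length of the polymer \cite{AKQ}.

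For Sepp\"al\"ainen's log-gamma polymer \cite{Sep} this is a theorem. Borodin, Corwin and Remenik \cite{BCR} proved it at low temperature, starting from an integral formula that comes from geometric RSK and Whittaker functions \cite{COSZ}. Krishnan and Quastel \cite{KQ} covered all temperatures, as well as intermediate disorder, using a formula from the theory of Macdonald processes \cite{BCFV}. Barraquand, Corwin and Dimitrov \cite{BCD} treated general slopes. In the last two works, the steepest descent analysis has to control a growing number of residues along with the contour integrals.

The simplest asymptotic analysis we know of is that of Imamura, Mucciconi and Sasamoto \cite[Theorem 6.6]{IMS}, at fixed temperature. They use a determinant of free-fermion type with vertical contours, so no residues appear. The work lies in reaching that determinant: the $q$-PushTASEP is matched with a $q$-Whittaker measure, this is matched with a periodic Schur measure, and the limit $q\to1$ is taken with the help of estimates on $q$-Pochhammer symbols. Cafasso and Claeys \cite{CC} derived a related determinant, of finite rank, from the formula in \cite{BCR}.

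Here we prove the theorem of Krishnan and Quastel from the definition of the model. Let $L$ be a block lower triangular Gaussian matrix with $n\times n$ blocks and a suitable diagonal. If $Ly=v$, then for large $n$ the norms of the blocks of $y$ satisfy
\[
 |y_j|^2\approx\frac{|v_j|^2+n|y_{j-1}|^2}{\gamma_j},
\]
with independent gamma variables $\gamma_j$. Up to powers of $n$, this is the recursion that adds one column to the log-gamma polymer. The partition function is therefore a limit of Gaussian quadratic forms. The Laplace transform of such a form is a product over eigenvalues, and its expectation is a determinant.

The proof uses two classical facts about random matrices, the Bartlett decomposition and the Gelfand-Naimark integral, along with textbook analysis. It needs no RSK correspondence, Whittaker functions or $q$-deformation, and no contour is ever moved. Fixed temperature and intermediate disorder are handled by the same estimate.

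The determinant we arrive at is a form of the one in \cite[Section 5]{IMS}. What is new, as far as we know, is the random matrix construction of the polymer and the derivation it allows. Its model is the description of the KPZ equation by the Airy point process \cite{ACQ,BG}, and by matrix elements of powers of random matrices \cite{GS}. The sources of the individual tools are given where they are used.

\section{Main Results}

Given independent weights $\xi_{ij}$, $1\le i,j\le N$, the partition function is
\[
 Z=\sum_{\pi}\exp\Big(\sum_{(i,j)\in\pi}\xi_{ij}\Big),
\]
where $\pi$ runs over up-right lattice paths from $(1,1)$ to $(N,N)$. Write $\operatorname{Gamma}(c)$ for the law with density $x^{c-1}e^{-x}/\Gamma(c)$ on $(0,\infty)$. In the \emph{log-gamma polymer} at inverse temperature $\beta>0$, we have $\xi_{ij}=-\log\gamma_{ij}$, where the $\gamma_{ij}$ are independent $\operatorname{Gamma}(\theta)$ variables and $\theta=\beta^{-2}$. With $\Psi=\Gamma'/\Gamma$, put
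\[
 a=\frac\theta2,\qquad F=-2\Psi(a),\qquad \sigma=(-\Psi''(a))^{1/3},\qquad
 \tau=\sigma N^{1/3},\qquad h_N=\frac{\log Z-NF}{\tau}.
\]
All of these depend on $N$ when $\beta=\beta_N$ does. Comparing a sum with an integral gives
\begin{equation}\label{eq:sigma}
 a^{-2}\le\sigma^3=2\sum_{l\ge0}(a+l)^{-3}\le a^{-2}+2a^{-3}.
\end{equation}
So for bounded $\beta_N$, the condition $\tau\to\infty$ means $\beta_NN^{1/4}\to\infty$.

The main theorem is \cite[Theorem 2.1]{KQ}. There $\beta_N$ is assumed to converge in $[0,\infty)$; boundedness is enough.

\begin{theorem}\label{thm:main}
Consider the log-gamma polymer with a bounded sequence $\beta_N>0$ such that $\tau=\sigma N^{1/3}\to\infty$. Then for every $r\in\R$,
\[
 \lim_{N\to\infty}\Prob(h_N<r)=\FGUE(r).
\]
\end{theorem}

It will be deduced from the following description of $Z$ at fixed $N$.

\begin{theorem}\label{thm:matrix}
Fix $N$ and $\theta$. For $n\ge1$ let $d=Nn$, and let $e_1,\dots,e_d$ be a basis of
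\[
 V=\operatorname{span}\{x^pe^{-(a+l)x}:\ 0\le p<N,\ 0\le l<n\}\subset L^2(0,\infty).
\]
Let $(x_1,\dots,x_d)\in(0,\infty)^d$ have density proportional to $(\det[e_j(x_k)])^2$, and let $E_1,\dots,E_d$ be standard exponential variables, independent of each other and of the $x_k$. Then, as $n\to\infty$,
\[
 n^{-2N}\sum_{k=1}^dE_ke^{x_k}
\]
converges in law to the log-gamma partition function $Z$.
\end{theorem}

For completeness we also prove the perturbation results of \cite{KQ}.

\begin{define}\label{def:match}
Two arrays of independent weights $\xi_{ij}$ and $\tilde\xi_{ij}$, depending on $\beta$, \emph{match moments up to order $k$} if there is a constant $C$ such that, at every site and for all small $\beta$,
\[
 |\E\xi^m-\E\tilde\xi^m|\le C\beta^k\quad(1\le m<k),\qquad \E|\xi|^k+\E|\tilde\xi|^k\le C\beta^k.
\]
\end{define}

\begin{theorem}[Perturbation theorem]\label{thm:pert}
Let $Z$ and $\tilde Z$ be the partition functions of two arrays that match moments up to order $k$. Suppose $\beta_N\to0$, $\liminf\tau>0$ and $N^2\beta_N^k/\tau\to0$. For any constants $c_N$, if one of $(\log Z-c_N)/\tau$ and $(\log\tilde Z-c_N)/\tau$ converges in law, then the other has the same limit.
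\end{theorem}

\begin{cor}\label{cor:pert}
Suppose $\xi_{ij}$ matches moments up to order $k$ with the centered log-gamma weights $\tilde\xi_{ij}=\Psi(\theta)-\log\gamma_{ij}$. If $\beta_N\to0$, $\tau\to\infty$ and $N^2\beta_N^k/\tau\to0$, then
\[
 \lim_{N\to\infty}\Prob\Big(\frac{\log Z-(2N-1)\Psi(\theta)-NF}{\tau}\le r\Big)=\FGUE(r).
\]
\end{cor}

\begin{remark}
In \cite{KQ} the last condition of Definition \ref{def:match} is written with $|\E\xi^k|$. This is the same for even $k$, and the absolute moment is what the Taylor remainder requires. We have also made explicit the assumptions on $\tau$ and the shift caused by centering the weights. Ransford \cite{Ran} has since taken the comparison method further.
\end{remark}

Theorem \ref{thm:pert} and Corollary \ref{cor:pert} are proved in Section \ref{sec:pert}, which is not needed elsewhere. Section \ref{sec:TW} deduces Theorem \ref{thm:main} from a Fredholm determinant formula. The appendix proves Theorem \ref{thm:matrix} and then that formula.

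\section{Proof of the perturbation theorem}\label{sec:pert}

This section follows \cite{KQ}. The method is Lindeberg's replacement argument; see also \cite{Cha}.

\begin{proof}[Proof of Theorem \ref{thm:pert}]
Let $\varphi$ be smooth and compactly supported. As a function of a single weight $y$, the free energy is $\log(A+Be^y)$ with $A\ge0$ and $B>0$. Its derivative $p$ lies in $[0,1]$ and satisfies $p'=p(1-p)$, so its derivatives of each positive order are bounded by an absolute constant. As $\tau$ is bounded below, the derivatives of orders $1,\dots,k$ of
\[
 y\mapsto\varphi\big((\log(A+Be^y)-c_N)/\tau\big)
\]
are at most $C/\tau$, uniformly in the other weights. Expand this function at $y=0$ with a remainder of order $k$. By Definition \ref{def:match}, replacing one weight $\xi_{ij}$ by $\tilde\xi_{ij}$ changes its expectation by at most $C\beta_N^k/\tau$. Replacing all the weights in turn changes it by at most $CN^2\beta_N^k/\tau\to0$.
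\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pert}]
Every path has $2N-1$ sites, so centering the log-gamma weights adds $(2N-1)\Psi(\theta)$ to the free energy. Now apply Theorems \ref{thm:main} and \ref{thm:pert}. The centered weights do satisfy the moment bound of Definition \ref{def:match}, for every $k$. Indeed, for $\theta\ge4$ and $t=\pm1/\beta$,
\[
 \log\E e^{t\tilde\xi}=\log\Gamma(\theta-t)-\log\Gamma(\theta)+t\Psi(\theta)\le\tfrac12t^2\Psi'(\theta/2)\le\tfrac32.\qedhere
\]
\end{proof}

\section{Tracy-Widom fluctuations for the log-gamma polymer}\label{sec:TW}

\subsection{Fredholm determinant formula}

For $\delta>0$, let $L^2_\delta$ be the space of real functions $f$ on $\R$ with $\|f\|_\delta:=\|e^{\delta x}f\|_{L^2(\R)}<\infty$. Write $\hat f(z)=\int e^{zx}f(x)\,dx$. By Plancherel's theorem, $\hat f$ is defined on the line $\Re z=\delta$, and
\begin{equation}\label{eq:planch}
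 \|f\|_\delta^2=\frac1{2\pi}\int_\R|\hat f(\delta+\I t)|^2\,dt.
\end{equation}
Given $f\in L^2_\delta$ and a weight $0\le w(x)\le Ce^{2\delta x}$, let $M_{w,f}:L^2(0,\infty)\to L^2(\R)$ have kernel $\sqrt{w(x)}f(x+y)$. Its Hilbert-Schmidt norm satisfies
\begin{equation}\label{eq:HS}
 \|M_{w,f}\|_{\rm HS}^2\le C\int_0^\infty e^{-2\delta y}\int_\R e^{2\delta(x+y)}f(x+y)^2\,dx\,dy=\frac{C}{2\delta}\|f\|_\delta^2 .
\end{equation}
We may therefore define
\[
 D(w,f)=\det\big(I-M_{w,f}M_{w,f}^*\big)_{L^2(\R)}.
\]
The Airy kernel is $\int_0^\infty\Ai(x+y)\Ai(x'+y)\,dy$, so the definition of the Tracy-Widom law \cite{TW} reads
\begin{equation}\label{eq:TW}
 \FGUE(r)=D(\Id_{(r,\infty)},\Ai),\qquad\text{where}\quad\widehat{\Ai}(z)=e^{z^3/3}\quad(\Re z>0).
\end{equation}
A change of variables shows that, for $\mu\in\R$ and $\lambda>0$,
\begin{equation}\label{eq:affine}
 D(w,f)=D\big(w(\mu+\lambda\,\cdot),\ \lambda f(\mu+\lambda\,\cdot)\big).
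\end{equation}
The transform of $\lambda f(\mu+\lambda\,\cdot)$ is $e^{-\mu z/\lambda}\hat f(z/\lambda)$.

\begin{theorem}\label{thm:formula}
Let $Z$ be the log-gamma partition function, and suppose $1/N\le\delta<\min(a,1/2)$. There is an $f\in L^2_\delta$ whose transform on $\Re z=\delta$ is
\[
 W(z)=\Big(\frac{\Gamma(a-z)}{\Gamma(a+z)}\Big)^N,
\]
and for every $u>0$,
\[
 \E e^{-uZ}=D(w_u,f),\qquad w_u(x)=\frac{ue^x}{1+ue^x}.
\]
\end{theorem}

The weight is admissible because $w_u(x)\le\min(1,ue^x)\le(ue^x)^{2\delta}$. Theorem \ref{thm:formula} is proved in the appendix. Both its proof and its application use the next lemma to pass to a limit.

\begin{lemma}\label{lem:cont}
Suppose $f_n\to f$ in $L^2_\delta$, $w_n\to w$ almost everywhere, and $0\le w_n(x)\le Ce^{2\delta x}$ with $C$ independent of $n$. Then $D(w_n,f_n)\to D(w,f)$.
\end{lemma}

\begin{proof}
Write $M_{w_n,f_n}-M_{w,f}=M_{w_n,f_n-f}+(M_{w_n,f}-M_{w,f})$. In Hilbert-Schmidt norm, the first term tends to zero by \eqref{eq:HS}, and the second by dominated convergence. Hence the operators $MM^*$ converge in trace norm, and the Fredholm determinant is continuous in that norm \cite[Chapter 3]{Sim}.
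\end{proof}

\subsection{Estimates along a vertical line}

By Euler's limit formula for the gamma function, $W$ is the pointwise limit, on $|\Re z|<a$, of
\begin{equation}\label{eq:Wn}
 W_n(z)=n^{-2Nz}\prod_{l=0}^{n-1}\Big(\frac{a+l+z}{a+l-z}\Big)^N .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $1/N\le\delta<a$ and $b=a+\delta$. For all real $t$,
\[
 \frac{|W(\delta+\I t)|}{W(\delta)}\le\frac{1}{1+N\delta t^2/b^2},
 \qquad
 \frac{|W_n(\delta+\I t)|}{W_n(\delta)}\le\frac{1}{1+t^2/b^2}+\frac{b^2}{n^2}.
\]
\end{lemma}

\begin{proof}
The function $\ell(s)=\log(1+t^2/s^2)$ is convex on $s>0$, because $\ell'(s)=-2t^2/(s(s^2+t^2))$ is nondecreasing. Comparing the slopes of adjacent chords,
\[
 \ell(a+l-\delta)-\ell(a+l+\delta)\ge2\delta\,\big(\ell(b+l)-\ell(b+l+1)\big).
\]
Multiply by $N/2$ and sum over $0\le l<n$. The left side becomes $\log(W_n(\delta)/|W_n(\delta+\I t)|)$, and the right side telescopes. Thus
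\[
 \frac{|W_n(\delta+\I t)|}{W_n(\delta)}\le\Big(\frac{1+t^2/(b+n)^2}{1+t^2/b^2}\Big)^{N\delta}.
\]
For the first claim, let $n\to\infty$ and use Bernoulli's inequality. For the second, the fraction is at most $1$, so the exponent $N\delta\ge1$ may be dropped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\beta_N$ is bounded, $a$ is bounded below and $\sigma$ is bounded above. So $\delta=1/\tau$ satisfies $1/N\le\delta<\min(a,1/2)$ for large $N$. Apply Theorem \ref{thm:formula} with $u=e^{-NF-r\tau}$, and then \eqref{eq:affine} with $\mu=NF$ and $\lambda=\tau$. This gives
\begin{equation}\label{eq:scaled}
 \E\exp\big(-e^{\tau(h_N-r)}\big)=D(v_N,f_N),
\end{equation}
where $f_N\in L^2_1$ and
\[
 v_N(x)=\frac1{1+e^{-\tau(x-r)}},\qquad \hat f_N(z)=e^{-NFz/\tau}\,W(z/\tau).
\]
We have $v_N\to\Id_{(r,\infty)}$ almost everywhere, and $v_N(x)\le e^{2(x-r)}$ because $\tau\ge2$.

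Next we show that $f_N\to\Ai$ in $L^2_1$. Expanding the logarithm of \eqref{eq:Wn} and letting $n\to\infty$ gives, for $|z|<a$,
\[
 \log W(z)=NFz+\sum_{j=3,5,\dots}\frac{z^j}{j}\,2N\sum_{l\ge0}(a+l)^{-j}.
\]
By \eqref{eq:sigma}, the coefficient of $z^j/j$ equals $\tau^3$ for $j=3$ and is at most $\tau^3a^{3-j}$ in general. Therefore
\[
 \Big|\log\hat f_N(z)-\frac{z^3}3\Big|\le\frac{|z|^5}{(a\tau)^2}\qquad\text{for }|z|\le a\tau/2,
\]
and $\hat f_N(z)\to e^{z^3/3}$ for every $z$. Moreover, Lemma \ref{lem:decay} gives
\[
 |\hat f_N(1+\I t)|\le\frac{\hat f_N(1)}{1+t^2/(\sigma^3b^2)}\le\frac{C}{1+t^2},
\]
since $\hat f_N(1)$ converges and $\sigma^3b^2\le4a^2\sigma^3\le4+8/a$ is bounded. Dominated convergence and \eqref{eq:planch} now show that $f_N\to\Ai$ in $L^2_1$.

By Lemma \ref{lem:cont} and \eqref{eq:TW}, the right side of \eqref{eq:scaled} tends to $\FGUE(r)$. The left side is $\Prob(h_N-\tau^{-1}\log E\le r)$, where $E$ is an independent standard exponential variable. As $\tau^{-1}\log E\to0$ and $\FGUE$ is a continuous distribution function, the theorem follows.
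\end{proof}

\appendix

\section{The Fredholm determinant as a limit of a random matrix formula}

Throughout the appendix $N$ and $\theta=2a$ are fixed, and $d=Nn$. A standard complex Gaussian has density $\pi^{-1}e^{-|z|^2}$.

\subsection{An identity for triangular matrices}

Let $\mathcal T$ be the group of complex lower triangular $d\times d$ matrices with positive diagonal. The map $T\mapsto TT^*$ is a bijection from $\mathcal T$ onto the positive definite matrices. Call a random $T\in\mathcal T$ \emph{invariant} if $UTT^*U^*\eqd TT^*$ for every unitary $U$. Put $\rho=(d-1,\dots,1,0)$, and for $s\in\C^d$ and $x\in\R^d$ define
\[
 p_s(T)=\prod_{k=1}^dT_{kk}^{2(s_k-\rho_k)},\qquad
 \chi_s(x)=\frac{\det[e^{-s_jx_k}]}{\prod_{j<k}(s_j-s_k)}.
\]
Note that $p_s(T_1T_2)=p_s(T_1)p_s(T_2)$. Up to sign, $\chi_s(x)$ is the determinant whose $(j,k)$ entry is the divided difference of $t\mapsto e^{-tx_k}$ at $s_1,\dots,s_j$. This defines it when some of the $s_j$ coincide. We use two classical results.

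\medskip\noindent\textbf{Bartlett decomposition} \cite{Goo}. For $c>0$, a \emph{Bartlett matrix with parameter $c$} is an $L\in\mathcal T$ with independent entries, which are standard complex Gaussian below the diagonal and satisfy $L_{kk}^2\sim\operatorname{Gamma}(c+\rho_k)$. Such a matrix is invariant. Indeed, the Jacobian of $X=LL^*$ in the variables $L_{kk}^2$ and $L_{jk}$ is $\prod_k L_{kk}^{2\rho_k}$, so $X$ has density proportional to $(\det X)^{c-1}e^{-\tr X}$.

\medskip\noindent\textbf{Gelfand-Naimark integral} (\cite{GN}; see \cite[Theorems IV.4.3 and IV.5.7]{Hel}). Fix $x\in\R^d$, let $U$ be a Haar unitary matrix, and define $T\in\mathcal T$ by $TT^*=U\diag(e^{-x_1},\dots,e^{-x_d})U^*$. Then for every $s\in\C^d$,
\begin{equation}\label{eq:GN}
 \E\,p_s(T)=\chi_s(x)/\chi_\rho(x),
\end{equation}
where the ratio is extended by continuity to $x$ with repeated entries.

\medskip
The next lemma contains the standard properties of the spherical transform, which Kieburg and K\"osters \cite{KK} applied to products of random matrices. We include the proof.

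\begin{lemma}\label{lem:inv}
(a) A product of independent invariant matrices is invariant.

(b) The law of an invariant $T$ with $\E p_0(T)<\infty$ is determined by $\E p_s(T)$, $s\in\I\R^d$.
\end{lemma}

\begin{proof}
(a) Given a unitary $U$, write $UT_1=\tilde T_1\tilde U$, where $\tilde T_1\in\mathcal T$ and the unitary $\tilde U$ are functions of $T_1$. Invariance of $T_1$ gives $\tilde T_1\eqd T_1$. Conditionally on $T_1$, the matrix $\tilde UT_2T_2^*\tilde U^*$ has the law of $T_2T_2^*$. Hence $UT_1T_2T_2^*T_1^*U^*\eqd T_1T_2T_2^*T_1^*$.

(b) Let $\varphi\in C_c^\infty(\R^d)$ be symmetric. Then $\varphi\chi_\rho$ is smooth, compactly supported and antisymmetric. Antisymmetrizing its Fourier inversion formula gives $\varphi(x)\chi_\rho(x)=\int\psi(t)\chi_{\I t}(x)\,dt$ for a Schwartz function $\psi$. Divide by $\chi_\rho$ and use \eqref{eq:GN}. If $e^{-x_1},\dots,e^{-x_d}$ are the eigenvalues of $TT^*$, we obtain
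\[
 \E\varphi(x)=\int\psi(t)\,\E p_{\I t}(T)\,dt,
\]
where Fubini's theorem applies because $|p_{\I t}|=p_0$. This determines the law of the spectrum of $TT^*$, and by invariance the law of $T$.
\end{proof}

Let $\alpha\in\R^d$ consist of $N$ consecutive copies of $(a+n-1,\dots,a+1,a)$. The divided differences that form $\chi_\alpha$ are a basis of the space $V$ of Theorem \ref{thm:matrix}, so $\chi_\alpha(x)$ is a nonzero constant times $\det[e_j(x_k)]$.

Regard $d\times d$ matrices as $N\times N$ arrays of $n\times n$ blocks. A \emph{block matrix with parameter $c$} is an $L\in\mathcal T$ with independent blocks, such that the diagonal blocks are $n\times n$ Bartlett matrices with parameter $c$ and the blocks below them have independent standard complex Gaussian entries.

\begin{prop}\label{prop:identity}
There is a random $T\in\mathcal T$ with the following two properties.
\begin{enumerate}
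\item The eigenvalues of $TT^*$ are $e^{-x_1},\dots,e^{-x_d}$, with $x$ distributed as in Theorem \ref{thm:matrix}.
\item If $L_1,\dots,L_N$ are block matrices with parameter $\theta$, and $L_1',\dots,L_N'$ are block matrices with parameter $\theta+n$, all independent of each other and of $T$, then
\begin{equation}\label{eq:identity}
 L_1\cdots L_N\eqd T\,L_1'\cdots L_N'.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We prove \eqref{eq:identity} for invariant factors, and then change the measure. Andr\'eief's identity and Cauchy's determinant give, for $\Re s_k\ge0$,
\begin{equation}\label{eq:cauchy}
 \frac1{d!}\int_{(0,\infty)^d}\chi_\alpha(x)\chi_s(x)\,dx=\prod_{j,k}\frac1{\alpha_j+s_k}
 =\prod_{k}\Big(\frac{\Gamma(a+s_k)}{\Gamma(a+n+s_k)}\Big)^N .
\end{equation}
The first equality is immediate for distinct parameters. It extends to repeated ones by dominated convergence, since the divided differences in $\chi_\alpha\chi_s$ are bounded by a polynomial times $e^{-a\sum_kx_k}$.

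By \eqref{eq:GN}, $\chi_\alpha\chi_\rho\ge0$. Take $x\in(0,\infty)^d$ with density proportional to $\chi_\alpha\chi_\rho$, and let $T$ be the invariant matrix for which $TT^*$ has eigenvalues $e^{-x_k}$. For now, let the $L_i$ and $L_i'$ be $d\times d$ Bartlett matrices with parameters $a$ and $a+n$ respectively, with all factors independent. For $\Re s_k\ge0$,
\[
 \E p_s(L_i)=\prod_k\frac{\Gamma(a+s_k)}{\Gamma(a+\rho_k)},\qquad
 \E p_s(L_i')=\prod_k\frac{\Gamma(a+n+s_k)}{\Gamma(a+n+\rho_k)}.
\]
By \eqref{eq:GN} and \eqref{eq:cauchy}, $\E p_s(T)=(\E p_s(L_1)/\E p_s(L_1'))^N$, and the expectation converges absolutely because $|p_s|=p_{\Re s}$. Since $p_s$ is multiplicative, it has the same expectation on both sides of \eqref{eq:identity}. Lemma \ref{lem:inv} shows that \eqref{eq:identity} holds for these matrices.

Now weight the law of each side by $p_\alpha$, and normalize. The two sides still have the same law. Since $p_\alpha$ is multiplicative, the factors remain independent, and each is weighted by $p_\alpha$.

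In a Bartlett matrix with parameter $c$, this weighting only changes the law of $L_{kk}^2$ to $\operatorname{Gamma}(c+\alpha_k)$. The result is a block matrix with parameter $c+a$, which is $\theta$ for $L_i$ and $\theta+n$ for $L_i'$. For $T$, by \eqref{eq:GN}, the weighting multiplies the density of $x$ by a constant times $\chi_\alpha/\chi_\rho$. The new density is proportional to $\chi_\alpha^2$, as required.
\end{proof}

\begin{remark}
Before the change of measure, \eqref{eq:identity} is a product form of the matrix beta-gamma identity of Olkin and Rubin \cite{OR}. Changing the gamma parameters on the diagonal of a triangular matrix to obtain a biorthogonal ensemble is an idea of Cheliotis \cite{Che}; see also \cite{FW}. The density $\chi_\alpha^2$ belongs to the family of continuous Schur measures in \cite{BP}. The relation between Schur processes and matrix products is studied in \cite{BGS}.
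\end{remark}

\subsection{Proof of Theorem \ref{thm:matrix}}

Write $v\in\C^d$ as $(v_1,\dots,v_N)$ with $v_j\in\C^n$. In this subsection, $o(1)$ denotes a random variable that tends to zero in probability as $n\to\infty$.

\begin{lemma}\label{lem:step}
Let $L$ be a block matrix with parameter $c$, which may depend on $n$. Let $v$ be independent of $L$, with $v_1\ne0$ almost surely, and put $y=L^{-1}v$. There are independent $\operatorname{Gamma}(c)$ variables $\gamma_1,\dots,\gamma_N$ such that
\begin{equation}\label{eq:step}
 \gamma_j|y_j|^2=(1+o(1))\Big(|v_j|^2+n\sum_{k<j}|y_k|^2\Big),\qquad 1\le j\le N.
\end{equation}
They are independent of any $\sigma$-field that is independent of $L$ and with respect to which $v$ is measurable.
\end{lemma}

\begin{proof}
Condition on such a $\sigma$-field, and reveal the block rows of $L$ one at a time. Row $j$ of the equation $Ly=v$ is
\[
 A_jy_j=r_j,\qquad r_j:=v_j-\sum_{k<j}G_{jk}y_k,
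\]
where $A_j$ is the diagonal block and the $G_{jk}$ are Gaussian. Given the earlier rows, $r_j$ has the law of $v_j+\sqrt S\,g$, where $S=\sum_{k<j}|y_k|^2$ and $g$ is a standard Gaussian vector in $\C^n$. So $|r_j|^2$ has conditional mean $m=|v_j|^2+nS>0$ and conditional variance $2S|v_j|^2+nS^2\le m^2/n$. Hence $|r_j|^2=(1+o(1))m$.

Almost surely $r_j\ne0$, and we define $\gamma_j=|r_j|^2/|y_j|^2$. Now condition on the $G_{jk}$ as well. We have $|y_j|^2=r_j^*(A_jA_j^*)^{-1}r_j$ and $A_j$ is invariant, so to find the law of $\gamma_j$ we may replace $r_j$ by the last coordinate vector. The lower triangular matrix $A_j^{-1}$ divides that vector by $(A_j)_{nn}$. Thus $\gamma_j$ has the law of $(A_j)_{nn}^2$, namely $\operatorname{Gamma}(c)$, whatever was revealed before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Let $g$ be a standard Gaussian vector in $\C^d$, independent of the matrices in Proposition \ref{prop:identity}. Diagonalizing $TT^*$ shows that
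\[
 |T^{-1}g|^2=g^*(TT^*)^{-1}g\eqd\sum_kE_ke^{x_k}.
\]
We apply the inverse of each side of \eqref{eq:identity} to $g$.

\smallskip\noindent\textbf{Step 1. The left side gives the polymer.}
Put $y^{(0)}=g$, $y^{(i)}=L_i^{-1}y^{(i-1)}$ and $Y_{ij}=n^{-j}|y^{(i)}_j|^2$. Lemma \ref{lem:step} provides independent $\operatorname{Gamma}(\theta)$ variables $\gamma_{ij}$, $1\le i,j\le N$, with
\[
 \gamma_{ij}Y_{ij}=(1+o(1))\Big(Y_{i-1,j}+\sum_{k<j}n^{k+1-j}\,Y_{ik}\Big),\qquad Y_{0j}=\Id_{j=1}+o(1).
\]
Let $Z_{ij}$ be the log-gamma partition function from $(1,1)$ to $(i,j)$ built from these same $\gamma_{ij}$. It satisfies
\[
 \gamma_{ij}Z_{ij}=Z_{i-1,j}+Z_{i,j-1},\qquad Z_{0j}=\Id_{j=1},\qquad Z_{i0}=0.
\]
The joint law of the $\gamma_{ij}$ and $Z_{ij}$ does not depend on $n$. So induction on $i+j$ gives $Y_{ij}=Z_{ij}+o(1)$, the terms with $k<j-1$ being negligible.

Call a sequence of random vectors $y\in\C^d$ \emph{steep} if $|y_j|/|y_N|=o(1)$ for every $j<N$. Since $Z_{NN}>0$, we have shown that $y^{(N)}$ is steep and that $n^{-N}|y^{(N)}|^2$ converges in law to $Z$.

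\smallskip\noindent\textbf{Step 2. The factors $L_i'$ only rescale.}
If $c=\theta+n$ in Lemma \ref{lem:step}, then $\gamma_j=(1+o(1))n$, and \eqref{eq:step} becomes
\[
 \frac{|v_j|^2}{n}+\sum_{k<j}|y_k|^2=(1+o(1))\,|y_j|^2 .
\]
If $y$ is steep, it follows that $|v_j|^2=o(1)\,n|y_N|^2$ for $j<N$ and that $|v_N|^2=(1+o(1))\,n|y_N|^2$. That is, $v$ is steep too, and $|v|^2=(1+o(1))\,n|y|^2$.

By \eqref{eq:identity}, the vector $y'=(L_N')^{-1}\cdots(L_1')^{-1}T^{-1}g$ has the same law as $y^{(N)}$, so it is steep. Removing the factors $(L_N')^{-1},\dots,(L_1')^{-1}$ in turn gives
\[
 n^{-2N}|T^{-1}g|^2=(1+o(1))\,n^{-N}|y'|^2,
\]
which converges in law to $Z$ by Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

Extend the elements of $V$ by zero to the negative half-line, and put $Q(z)=\prod_j(\alpha_j-z)$. By partial fractions, $V$ consists of the functions whose transforms are $P/Q$, with $P$ a polynomial of degree less than $d$. In particular there is a real $q\in V$ with
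\[
 \hat q(z)=B(z)-(-1)^d,\qquad\text{where}\quad B(z)=\frac{Q(-z)}{Q(z)}=\prod_j\frac{\alpha_j+z}{\alpha_j-z}.
\]
The following is a standard fact about Hankel operators and finite Blaschke products \cite{Pel}.

\begin{lemma}\label{lem:hankel}
Let $H$ be the operator on $L^2(0,\infty)$ with kernel $q(x+y)$. Then $H^2$ is the orthogonal projection onto $V$.
\end{lemma}

\begin{proof}
For $y>0$, the restriction of $q(\cdot+y)$ to $(0,\infty)$ lies in $V$. So the self-adjoint operator $H$ has range in $V$, and vanishes on $V^\perp$. Let $\phi\in V$, with $\hat\phi=P/Q$. The function
\[
 x\mapsto\int_0^\infty q(x+y)\phi(y)\,dy+(-1)^d\phi(-x),\qquad x\in\R,
\]
equals $H\phi$ for $x>0$. Its transform on the imaginary axis is $B(z)\hat\phi(-z)=P(-z)/Q(z)$. Thus $H$ acts on $V$ as the involution $P(z)\mapsto P(-z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:decay}, $W$ is square integrable on $\Re z=\delta$. Together with $W(\bar z)=\overline{W(z)}$, this gives the existence of $f$.

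Choose the basis $e_j$ to be real and orthonormal. Averaging over the $E_k$, and then using Andr\'eief's identity and Lemma \ref{lem:hankel}, we get
\begin{align*}
 \E\exp\Big(-u\sum_kE_ke^{x_k}\Big)&=\E\prod_k\big(1-w_u(x_k)\big)
 =\det\Big[\int_0^\infty(1-w_u)\,e_je_k\,dx\Big]\\
 &=\det\big(I-\sqrt{w_u}\,H^2\sqrt{w_u}\big)_{L^2(0,\infty)}=D(w_u\Id_{(0,\infty)},q).
\end{align*}
Replace $u$ by $n^{-2N}u$, and use \eqref{eq:affine} with $\lambda=1$ and $\mu=2N\log n$. Then
\begin{equation}\label{eq:finite}
 \E\exp\Big(-un^{-2N}\sum_kE_ke^{x_k}\Big)=D(w_u\Id_{(-\mu,\infty)},q_n),
\end{equation}
where $q_n=q(\mu+\cdot)$ has transform
\[
 \hat q_n(z)=n^{-2Nz}\big(B(z)-(-1)^d\big)=W_n(z)-(-1)^dn^{-2Nz}.
\]
By Theorem \ref{thm:matrix}, the left side of \eqref{eq:finite} tends to $\E e^{-uZ}$. By Lemma \ref{lem:cont}, it remains to show that $q_n\to f$ in $L^2_\delta$.

On the line $z=\delta+\I t$ we have $|n^{-2Nz}|\le n^{-2}$, so $\hat q_n\to W$ pointwise. We claim that
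\[
 |\hat q_n(\delta+\I t)|\le\frac{C}{1+|t|},
\]
with $C$ independent of $n$. For $|t|\le n^2$ this follows from the second bound of Lemma \ref{lem:decay}, since $W_n(\delta)$ is bounded and $n^{-2}\le2/(1+|t|)$. For $|t|>n^2$, write $B(z)=(-1)^d\prod_j(1-2\alpha_j/(\alpha_j-z))$. As $\sum_j\alpha_j\le Cn^2$, this gives
\[
 |\hat q_n(z)|\le n^{-2}\Big(\exp\Big(\frac{2\sum_j\alpha_j}{|t|}\Big)-1\Big)\le\frac{C}{|t|}.
\]
Dominated convergence and \eqref{eq:planch} complete the proof.
\end{proof}

\end{document}
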